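\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AQ}{\widetilde{\mathrm{Q}}}
\newcommand{\Rk}{\mathrm{R}}
\newcommand{\unit}[1]{\langle #1\rangle}
\newcommand{\degen}{\mathrel{\trianglelefteq}}
\newcommand{\Val}{\mathcal{V}}

\title{Accumulation points of the asymptotic subrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bri\"et, Christandl, Leigh, Shpilka and Zuiddam proved that, over a finite field, the asymptotic subranks of tensors of order three form a discrete set. We settle the case of higher order, which their work left open. Discreteness fails in every order $k\geq4$ and over every field, for the asymptotic subrank as well as the asymptotic slice rank and partition rank. Over a finite field we determine the extent of the failure: the asymptotic subranks of order-$k$ tensors form a closed well-ordered set of order type exactly $\omega^{k-2}$, and each accumulation point is a value in order $k-1$. We also improve their lower bound $n^{1/3}$ on the asymptotic subrank of concise three-tensors with smallest dimension $n$ to $(2-o(1))\sqrt n$, which is optimal. The main tool is the separation of partial direct sums by polynomial multiplication, from the recent bound $9/4$ on the exponent of matrix multiplication.
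\end{abstract}

\tableofcontents

\section{Introduction}

The subrank $\mathrm{Q}(T)$ of a tensor $T$ is the size of the largest diagonal tensor that can be obtained from $T$ by applying linear maps to its legs. The asymptotic subrank is $\AQ(T)=\sup_n\mathrm{Q}(T^{\otimes n})^{1/n}$. It was introduced by Strassen~\cite{Str88}, and it governs barriers for matrix multiplication, bounds of cap set type, and the distillation of multipartite entanglement. It need not be an integer, and one would like to know which real numbers occur.

Bri\"et, Christandl, Leigh, Shpilka and Zuiddam~\cite{BCLSZ} proved that for tensors of order three, with coefficients in a fixed finite set, the values have no accumulation points. Their result leaves open whether the same holds in higher order. It does not.

\begin{theorem}\label{thm:main}
For every field $\FF$ and every $k\geq4$, the asymptotic subranks of the tensors of order $k$ over $\FF$ with coefficients in $\{0,1\}$ have accumulation points. The same holds for the asymptotic slice rank and the asymptotic partition rank.
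\end{theorem}

Previously, a gap above the value $1$ was known in every order~\cite{CD,CGZ}. Blatter, Draisma and Rupniewski showed that the set of values is well-ordered over finite fields~\cite{BDR1} and countable over the complex numbers~\cite{BDR2}. These results allow accumulation from below, but do not decide whether it occurs.

We also determine how much accumulation there is. Fix a finite set $C\subseteq\FF$ containing $0$ and $1$, for example all of a finite field. Let $\Val_k$ be the set of asymptotic subranks of the tensors of order $k$ and any format with coefficients in $C$. In this paper $\omega$ is the first infinite ordinal.

\begin{theorem}\label{thm:type}
For every $k\geq3$, the set $\Val_k$ is closed and well-ordered, and its order type is $\omega^{k-2}$. Every accumulation point of $\Val_k$ belongs to $\Val_{k-1}$.
\end{theorem}

So each leg beyond the third adds exactly one level of accumulation.

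The proof of discreteness in~\cite{BCLSZ} rests on the bound $\AQ(T)\geq n^{1/3}$ for concise three-tensors with smallest dimension $n$. Our method gives the optimal form of this bound.

\begin{theorem}\label{thm:concise}
Let $T$ be a concise tensor of order three over any field, with smallest dimension $n\geq2$. Then $\AQ(T)\geq\sqrt n$, and if $n\geq100$, then
\[
\AQ(T)\geq2\sqrt{n-3n^{3/4}}.
\]
For every $n\geq2$ there is a concise $n\times n\times n$ tensor with $\AQ(T)\leq2\sqrt{n-1}$.
\end{theorem}

The last sentence is known; the example is the null algebra~\cite{Str91,BCLSZ}. We do not decide whether tensors of one fixed format, with unrestricted coefficients in an infinite field, can have infinitely many asymptotic subranks. This is the reason for the finite set $C$ in Theorem~\ref{thm:type}.

The rest of this introduction describes the examples and the ideas of the proofs.

\subsection{The tensors}
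For positive integers $q$ and $N$, consider the tensor of order four
\begin{equation}\label{eq:T}
T_{q,N}=\sum_{i=1}^q e_i\otimes e_0\otimes e_i\otimes e_0
+\sum_{i=1}^q e_0\otimes e_i\otimes e_i\otimes e_0
+\sum_{j=1}^N e_0\otimes e_0\otimes e_{q+j}\otimes e_j.
\end{equation}
The first two sums form Strassen's tensor on the first three legs, whose asymptotic subrank is $2\sqrt q$ for $q\geq4$. The fourth leg is connected to the others only through the third sum.

To find a large diagonal in a power of $T_{q,N}$, one therefore has to use the third sum in some fraction $\mu>0$ of the factors. This lowers the entropy on the first two legs. A larger $N$ permits a smaller $\mu$, but no finite $N$ permits $\mu=0$. We will compute $\AQ(T_{q,N})$ exactly for large $N$. For $q=4$ the result is
\begin{equation}\label{eq:example}
\AQ(T_{4,N})=4-\frac{8\ln2+o(1)}{\log N}\qquad(N\to\infty),
\end{equation}
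so $4$ is an accumulation point in order four. All logarithms written $\log$ have base $2$.

\subsection{Ingredients}
The lower bounds use three ingredients.
\begin{enumerate}[({I}1)]
\item \textbf{Duality.} The asymptotic subrank is the minimum over Strassen's spectral points (Theorem~\ref{thm:duality}).
\item \textbf{Hashing.} A power of $T_{q,N}$ restricts to a sum of many isomorphic blocks that are disjoint on the first two legs, but overlap on the other two (Lemma~\ref{lem:hash}).
\item \textbf{Separation.} Such a partial direct sum becomes a direct sum after multiplication by a polynomial multiplication tensor, and this multiplication costs only a constant factor (Proposition~\ref{prop:sep}).
\end{enumerate}
For three legs, ingredient (I3) is the new step in OpenAI's proof that the exponent of matrix multiplication is at most $9/4$~\cite{OAI}. We follow the formulation of Amanov, van den Berg and Zuiddam~\cite[Proposition~3.5 and Lemma~4.5]{ABZ}. There it is used to bound spectral points from above on matrix multiplication tensors. We use it to bound all spectral points from below.

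\subsection{High-level proof description}
For tight tensors of order three, Strassen~\cite{Str91} gave an entropy formula for the asymptotic subrank. In higher order, the general lower bound of Christandl, Vrana and Zuiddam~\cite{CVZ19} has an additional loss term. We need exact values, because to produce limits of limits we must compare each value strictly with the previous one.

The blocks in (I2) are isomorphic, but by isomorphisms that act differently on the shared legs. Ingredient (I3) lets us count them as if they were aligned. It also gives a submodular inequality for spectral points (Corollary~\ref{cor:submod}), with which we can multiply $k-3$ copies of~\eqref{eq:T} that have different fourth legs. The resulting lower bound meets the slice rank upper bound, and each of the $k-3$ parameters $N$ contributes one level of accumulation.

For the converse, we show that a large tensor with bounded asymptotic subrank contains a large matrix on some pair of legs. The minimising spectral point then hardly distinguishes these two legs, and in the limit they can be grouped into one. This lowers the order.

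\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sep} proves the separation inequality. In Section~\ref{sec:exact} we will compute the exact values and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:type} is proved in Section~\ref{sec:structure}, and Theorem~\ref{thm:concise} in Section~\ref{sec:concise}.

\section{Tensors and spectral points}\label{sec:prelim}
In this section we collect the standard facts that we will use. The field $\FF$ is arbitrary, $[k]=\{1,\ldots,k\}$, and $H$ is the binary entropy function.

\subsection{Restriction and degeneration}
A \emph{$k$-tensor} is an element $T\in V_1\otimes\cdots\otimes V_k$, where the \emph{legs} $V_a$ are finite-dimensional. Direct sums and tensor products are taken leg by leg. We write $S\leq T$ if $S=(A_1\otimes\cdots\otimes A_k)T$ for linear maps $A_a$, and call $S$ and $T$ \emph{equivalent} if also $T\leq S$. We write $S\degen T$ if $\varepsilon^dS+O(\varepsilon^{d+1})$ can be obtained in this way, for some $d$, using matrices over $\FF[\varepsilon]$.

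We use two sources of degenerations. They are stated for three legs in~\cite[Lemmas~2.2 and~2.6]{ABZ}, and the proofs do not depend on the number of legs.
\begin{itemize}
\item A restriction over the infinite field $\FF(z)$ is a degeneration over $\FF$.
\item Give integer weights to the basis vectors of the legs, so that every term of $T$ has nonnegative total weight. Then $T$ degenerates to the sum of its terms of total weight zero.
\end{itemize}

For a nonempty set $K\subseteq[k]$, let $\unit n_K$ be the tensor $\sum_{i=1}^n\bigotimes_{a\in K}e_i$, with one-dimensional legs outside $K$. Put $\unit n=\unit n_{[k]}$, so that $\mathrm{Q}(T)=\max\{n:\unit n\leq T\}$.

For $\emptyset\neq A\subsetneq[k]$, the \emph{flattening rank} $\Rk_A(T)$ is the rank of $T$ as a matrix between the legs in $A$ and the remaining legs. A tensor is \emph{concise} if $\Rk_{\{a\}}(T)=\dim V_a$ for all $a$.

A \emph{slice} is a tensor with $\Rk_{\{a\}}=1$ for some $a$, and the \emph{slice rank} of $T$ is the least number of slices with sum $T$. Allowing $\Rk_A=1$ for any $A$ gives the \emph{partition rank}. The subrank is at most the partition rank, which is at most the slice rank~\cite{Tao,Nas}. The asymptotic versions are the growth rates on tensor powers.

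\subsection{Spectral points}
A \emph{spectral point} is a function $\phi$ from $k$-tensors to $\RR_{\geq0}$ that is additive under $\oplus$, multiplicative under $\otimes$, monotone under $\leq$, and satisfies $\phi(\unit1)=1$. Spectral points are also monotone under degeneration~\cite{Str88,CVZ23}.

\begin{theorem}[Strassen~\cite{Str88}; for general $k$ see~\cite{CVZ23,WZ}]\label{thm:duality}
If $\AQ(T)>1$, then $\AQ(T)$ is the minimum of $\phi(T)$ over all spectral points $\phi$.
\end{theorem}

Given $\phi$, we write $p_K=\log\phi(\unit2_K)$, and abbreviate $p_{\{1,2\}}$ to $p_{12}$, and so on.

\begin{lemma}\label{lem:basic}
Let $\phi$ be a spectral point on $k$-tensors, with $k\geq3$.
\begin{enumerate}[\upshape(i)]
\item We have $\phi(\unit n_K)=n^{p_K}$ for all $n\geq1$.
\item We have $p_{\{a\}}=0$, $p_{[k]}=1$, and $p_K\leq p_L$ whenever $K\subseteq L$.
\item If $K\cap L\neq\emptyset$, then $p_{K\cup L}\leq p_K+p_L$.
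\item We have $p_{12}+p_{13}+p_{23}\geq2p_{123}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $n\mapsto\phi(\unit n_K)$ is positive, multiplicative and nondecreasing, so it is a power of $n$. This is (i).

For (ii), the tensor $\unit2_{\{a\}}$ is equivalent to $\unit1$. Summing the coordinates on each leg in $L\setminus K$ gives $\unit2_K\leq\unit2_L$.

For (iii), a leg in $K\cap L$ carries both indices of $\unit2_K\otimes\unit2_L$. Keeping only its basis vectors with equal indices gives $\unit2_{K\cup L}$.

For (iv), the product $\unit n_{12}\otimes\unit n_{13}\otimes\unit n_{23}$ is the $n\times n$ matrix multiplication tensor on the first three legs. It degenerates to $\unit{\lceil3n^2/4\rceil}_{123}$ by~\cite[Theorem~6.6]{Str87}. Apply (i) and let $n\to\infty$.
\end{proof}

\section{Separating partial direct sums}\label{sec:sep}
In this section we will prove the separation inequality for any number of legs. The weights are those of~\cite[Proposition~3.5]{ABZ}, with one square for each shared leg.

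\begin{definition}
A sum $T=T_1+\cdots+T_m$ is a \emph{partial direct sum along $K\subseteq[k]$} if every leg $a\in K$ has a decomposition $V_a=V_{a,1}\oplus\cdots\oplus V_{a,m}$ such that $T_\ell$ uses only $V_{a,\ell}$. There is no condition on the legs outside $K$, which we call \emph{shared}.
\end{definition}

\begin{proposition}[Separation]\label{prop:sep}
Let $|K|\geq2$, and let $T$ be a partial direct sum of $T_1,\ldots,T_m$ along $K$. Then every spectral point satisfies
\[
\phi(T)\geq\frac1k\,m^{p_K}\min_\ell\phi(T_\ell).
\]
\end{proposition}
\begin{proof}
We may assume $k\in K$. Put $J=[k]\setminus K$ and $K'=K\setminus\{k\}$, and let
\[
P=\sum_{i_1,\ldots,i_{k-1}\in[m]}e_{i_1}\otimes\cdots\otimes e_{i_{k-1}}\otimes e_{i_1+\cdots+i_{k-1}}.
\]
This is the multiplication of $k-1$ polynomials with $m$ coefficients each. Evaluation and interpolation over $\FF(z)$ give $P\degen\unit{km}$, so $\phi(P)\leq km$.

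Write $i_a$ for the index of $P$ on leg $a$. In $T\otimes P$, each basis vector on a leg in $K$ also determines a summand $\ell$. We may therefore use the weights
\[
i_a^2\ \text{ on leg }a\in J,\qquad 2\ell i_b\ \text{ on leg }b\in K',\qquad |J|\ell^2-2\ell i_k\ \text{ on leg }k.
\]
Since $i_k=i_1+\cdots+i_{k-1}$, a term of $T_\ell\otimes P$ has total weight $\sum_{a\in J}(i_a-\ell)^2$. The degeneration keeps the terms with $i_a=\ell$ for all $a\in J$. Now the legs in $J$ determine $\ell$ as well, so the result is a direct sum. After shifting $i_k$ by $|J|\ell$ in the $\ell$th summand, we obtain
\[
(T_1\oplus\cdots\oplus T_m)\otimes P'\degen T\otimes P,
\qquad
P'=\sum_{i\in[m]^{K'}}\Bigl(\bigotimes_{b\in K'}e_{i_b}\Bigr)\otimes e_{\sum_b i_b},
\]
where $P'$ has one-dimensional legs in $J$.

On $P'$, use the weight $|K'|\,i_b^2$ on leg $b\in K'$ and the weight $-i_k^2$ on leg $k$. The total is $\sum_{b<b'}(i_b-i_{b'})^2$, so $\unit m_K\degen P'$. Applying $\phi$ gives $m^{p_K}\sum_\ell\phi(T_\ell)\leq km\,\phi(T)$.
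\end{proof}

\begin{corollary}[Submodularity]\label{cor:submod}
If $|K\cap L|\geq2$, then $p_{K\cup L}+p_{K\cap L}\leq p_K+p_L$.
\end{corollary}
\begin{proof}
Index the terms of $\unit m_K\otimes\unit m_L$ by $(u,u')\in(\ZZ/m\ZZ)^2$, and group them by the difference $u-u'$. Every leg in $K\cap L$ determines this difference, so we get a partial direct sum along $K\cap L$. Each of its $m$ summands is equivalent to $\unit m_{K\cup L}$. Proposition~\ref{prop:sep} gives $m^{p_K+p_L}\geq m^{p_{K\cap L}+p_{K\cup L}}/k$, and we let $m\to\infty$.
\end{proof}

\section{Exact values via spectral points}\label{sec:exact}
In this section we will compute the asymptotic subrank of products of the tensors~\eqref{eq:T}, and deduce Theorem~\ref{thm:main}. Fix an integer $q\geq4$. For $\alpha,\mu\in[0,1]$, let
\[
u(\alpha)=H(\alpha)+\alpha\log q,\qquad
h(\mu)=u\Bigl(\frac{1-\mu}2\Bigr),\qquad
g_N(\mu)=H(\mu)+\mu\log N.
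\]
The function $u$ is concave, and strictly increasing on $[0,1/2]$. Hence $h$ is strictly decreasing on $[0,1]$, with $h(0)=\log(2\sqrt q)$. The function $g_N$ is strictly increasing on $[0,1/3]$.

\subsection{Hashing}
The following lemma is an instance of the asymmetric hashing of Coppersmith and Winograd~\cite{CW}; see also~\cite{DWZ}. We include a proof, since we need the triples to be spread over many sets $L$.

Let $0<\mu<1/3$ be rational, let $\alpha=(1-\mu)/2$, and let $n\to\infty$ through integers for which $a=\alpha n$ and $c=\mu n$ are integers. A \emph{triple} is an ordered partition $(I,J,L)$ of $[n]$ with $|I|=|J|=a$ and $|L|=c$.

\begin{lemma}\label{lem:hash}
There are families $\mathcal I,\mathcal J,\mathcal L$ of subsets of $[n]$, with $|\mathcal L|\geq2^{nH(\mu)-o(n)}$, such that the triples in $\mathcal I\times\mathcal J\times\mathcal L$ have the following properties. No two of them have the same $I$ or the same $J$. Every $L\in\mathcal L$ occurs in at least $2^{n(H(\alpha)-H(\mu))-o(n)}$ of them.
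\end{lemma}
\begin{proof}
Among all triples, each $I$ and each $J$ occurs $\Delta=\binom{a+c}{a}$ times, and each $L$ occurs $E=\binom{2a}a$ times. We have $\Delta\leq E$ because $c\leq a$, and $E/\Delta=\binom na/\binom nc$ by double counting.

Choose a prime $M$ with $4\Delta<M<8\Delta$. By Behrend's construction~\cite{Beh}, there is a set $B\subseteq\ZZ/M\ZZ$ with $|B|/M=2^{-o(n)}$ in which $b_1+b_2=2b_3$ implies $b_1=b_2=b_3$. Choose $s,s',\rho_1,\ldots,\rho_n\in\ZZ/M\ZZ$ uniformly and independently, write $\rho(I)=\sum_{i\in I}\rho_i$, and put
\[
\eta_1(I)=s+\rho(I),\qquad \eta_2(J)=s'+\rho(J),\qquad \eta_3(L)=\tfrac12\bigl(s+s'+\rho([n]\setminus L)\bigr).
\]
A triple \emph{survives} if its three values lie in $B$. Since $\eta_1(I)+\eta_2(J)=2\eta_3(L)$, this happens exactly when $\eta_1(I)=\eta_2(J)\in B$. So a triple survives with probability $|B|/M^2$.

Two distinct triples with the same $I$, the same $J$ or the same $L$ both survive with probability $|B|/M^3$. Indeed, the second triple imposes one more equation, $\rho(I)=\rho(I')$ or $\rho(J)=\rho(J')$, between two distinct sets. This equation does not involve $s$ or $s'$, so it is independent of the survival of the first triple.

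Call a surviving triple \emph{isolated} if no other surviving triple has the same $I$ or the same $J$. Let $m_L$ count the isolated triples containing $L$. By the union bound, and by comparison with the number of all surviving triples containing $L$,
\[
\EE\,m_L\geq\frac{E|B|}{M^2}\Bigl(1-\frac{2\Delta}M\Bigr)\geq\frac{E|B|}{2M^2},
\qquad
\EE\,m_L^2\leq\frac{E|B|}{M^2}+\frac{E^2|B|}{M^3}\leq\frac{9E^2|B|}{M^3}.
\]
The last step uses $M\leq8E$. The Paley--Zygmund inequality now shows that
\[
m_L\geq\frac{E|B|}{4M^2}\geq\frac E\Delta\cdot\frac{|B|}{32M}
\]
with probability at least $|B|/(144M)$. Fix an outcome in which the family $\mathcal L$ of such sets $L$ has size at least $\binom nc|B|/(144M)$.

Let $\mathcal I$ and $\mathcal J$ consist of the first and second members of the isolated triples with $L\in\mathcal L$. Any triple in $\mathcal I\times\mathcal J\times\mathcal L$ survives and has the same $I$ as an isolated triple, so it is that triple. The stated sizes follow from Stirling's formula.
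\end{proof}

\subsection{Lower bound for one factor}
Let $4\leq\ell\leq k$. Write $T^{(\ell)}_{q,N}$ for the $k$-tensor obtained by placing $T_{q,N}$ on the legs $1,2,3,\ell$, with all other legs one-dimensional.

\begin{proposition}\label{prop:one}
For every spectral point $\phi$ and every $\mu\in[0,1/3]$,
\[
\log\phi\bigl(T^{(\ell)}_{q,N}\bigr)\geq h(\mu)\,p_{123}+g_N(\mu)\,(p_{123\ell}-p_{123}).
\]
\end{proposition}
\begin{proof}
By continuity we may take $\mu\in(0,1/3)$ rational. Let $\alpha$ and $n$ be as above. A term of the $n$th tensor power uses the three sums of~\eqref{eq:T} on three sets of positions $I$, $J$ and $L$. Its basis vector on leg $1$ determines $I$, that on leg $2$ determines $J$, and those on legs $3$ and $\ell$ each determine $L$. The terms belonging to one triple form a block equivalent to
\[
S=\unit{q^{\alpha n}}_{13}\otimes\unit{q^{\alpha n}}_{23}\otimes\unit{N^{\mu n}}_{3\ell}.
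\]

Keep only the basis vectors whose sets lie in the families of Lemma~\ref{lem:hash}. The result is a partial direct sum along $\{1,2,3,\ell\}$, with one summand for each $L\in\mathcal L$. Each summand is in turn a partial direct sum along $\{1,2\}$ of at least $2^{n(H(\alpha)-H(\mu))-o(n)}$ blocks equivalent to $S$.

Put $e=H(\alpha)-H(\mu)\geq0$ and $f=\alpha\log q$. Apply Proposition~\ref{prop:sep} to both levels, take logarithms, divide by $n$ and let $n\to\infty$. This gives
\begin{equation}\label{eq:raw}
\log\phi\bigl(T^{(\ell)}_{q,N}\bigr)\geq H(\mu)\,p_{123\ell}+e\,p_{12}+f\,(p_{13}+p_{23})+(\mu\log N)\,p_{3\ell}.
\end{equation}

Since $q\geq4$ and $H(\mu)\geq\mu$, we have $f\geq1-\mu\geq1-H(\mu)\geq e$. By Lemma~\ref{lem:basic}(iii) and (iv),
\[
e\,p_{12}+f(p_{13}+p_{23})=e(p_{12}+p_{13}+p_{23})+(f-e)(p_{13}+p_{23})\geq(e+f)\,p_{123}.
\]
Lemma~\ref{lem:basic}(iii) also gives $p_{3\ell}\geq p_{123\ell}-p_{123}$. Substitute both bounds into~\eqref{eq:raw}, and use $H(\mu)+e+f=h(\mu)$.
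\end{proof}

\subsection{The entropy formula}
Let $k\geq4$, $m=k-3$ and $N_0=\lceil(2\sqrt q)^{3m}\rceil$. For $N\geq N_0$ we have $g_N(1/3)>m\,h(0)$. So for every $v\in[0,m\,h(0)]$ there is a unique $\mu_N(v)\in[0,1/3)$ with $g_N(\mu_N(v))=v$. We also put $\mu_\infty(v)=0$.

For $\mathbf N=(N_1,\ldots,N_m)$ with entries in $\{N_0,N_0+1,\ldots\}\cup\{\infty\}$, let $v(\mathbf N)$ be the solution of
\begin{equation}\label{eq:v}
v=\sum_{j=1}^m h\bigl(\mu_{N_j}(v)\bigr).
\end{equation}
The right-hand side is continuous and nonincreasing in $v$, and equals $m\,h(0)$ at $v=0$. Hence there is exactly one solution in $[0,m\,h(0)]$, and it is positive.

\begin{theorem}\label{thm:exact}
If all $N_j$ are finite, then the $k$-tensor
\[
T_{\mathbf N}=T^{(4)}_{q,N_1}\otimes T^{(5)}_{q,N_2}\otimes\cdots\otimes T^{(k)}_{q,N_m}
\]
has asymptotic subrank, asymptotic partition rank and asymptotic slice rank $2^{v(\mathbf N)}$.
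\end{theorem}
\begin{proof}
Write $v=v(\mathbf N)$ and $\mu_j^*=\mu_{N_j}(v)$.

\emph{Lower bound.} Let $\phi$ be a spectral point, and put $d_j=p_{\{1,2,3,3+j\}}-p_{123}$. Apply Corollary~\ref{cor:submod} successively to $K=[2+j]$ and $L=\{1,2,3,3+j\}$. Their intersection is $\{1,2,3\}$, so
\[
1=p_{[k]}\leq p_{123}+d_1+\cdots+d_m.
\]
Proposition~\ref{prop:one} and~\eqref{eq:v} now give
\[
\log\phi(T_{\mathbf N})\geq p_{123}\sum_j h(\mu_j^*)+\sum_j g_{N_j}(\mu_j^*)\,d_j
=v\Bigl(p_{123}+\sum_jd_j\Bigr)\geq v.
\]
The tensor $T_{\mathbf N}$ restricts to $\unit2_{3a}$ for every $a\neq3$. So its $(k-1)$th power restricts to $\unit2$, and Theorem~\ref{thm:duality} applies. Thus $\AQ(T_{\mathbf N})\geq2^v$.

\emph{Upper bound.} Consider a term of $T_{\mathbf N}^{\otimes n}$. In the $n$ copies of the $j$th factor, let $\alpha_j,\beta_j,\mu_j$ be the fractions of positions that use the three sums of~\eqref{eq:T}. The basis vector of the term on leg $1$ determines all $\alpha_j$, that on leg $2$ determines all $\beta_j$, and that on leg $3+j$ determines $\mu_j$. Call these basis vectors \emph{light} if, respectively,
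\[
\sum_ju(\alpha_j)\leq v,\qquad\sum_ju(\beta_j)\leq v,\qquad g_{N_j}(\mu_j)\leq v.
\]
Since $\binom n{tn}\leq2^{nH(t)}$, each leg has at most $(n+1)^m2^{nv}$ light vectors.

We claim that every term contains a light vector. If none of its vectors on the legs $3+j$ is light, then $\mu_j>\mu_j^*$ for all $j$. By the concavity of $u$ and $\alpha_j+\beta_j=1-\mu_j$,
\[
\frac12\sum_j\bigl(u(\alpha_j)+u(\beta_j)\bigr)\leq\sum_jh(\mu_j)<\sum_jh(\mu_j^*)=v.
\]
So its vector on leg $1$ or on leg $2$ is light. Assigning each term to one of its light vectors writes $T_{\mathbf N}^{\otimes n}$ as a sum of at most $k(n+1)^m2^{nv}$ slices. The subrank and the partition rank are at most this number as well.
\end{proof}

\subsection{Accumulation points}
For $X\subseteq\RR$, let $X'$ be its set of accumulation points. Put $X^{(0)}=X$ and $X^{(r+1)}=(X^{(r)})'$.

\begin{corollary}\label{cor:derived}
Let $X$ be the set of numbers $\AQ(T_{\mathbf N})$ with all $N_j$ finite. Then $(2\sqrt q)^{k-3}\in X^{(k-3)}$.
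\end{corollary}
\begin{proof}
For $v>0$, the number $\mu_N(v)$ is strictly decreasing in $N$, including at $N=\infty$. By~\eqref{eq:v}, $v(\mathbf N)$ is therefore strictly increasing in each entry of $\mathbf N$.

Moreover, $\mu_N(v)\leq m\,h(0)/\log N$. So if one entry tends to infinity, the right-hand side of~\eqref{eq:v} converges uniformly. As it is nonincreasing in $v$, the solution converges too, and its limit is the value with that entry equal to $\infty$.

By induction on $r$, if $\mathbf N$ has exactly $r$ infinite entries, then $2^{v(\mathbf N)}\in X^{(r)}$. Finally, $v(\infty,\ldots,\infty)=m\,h(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tensors $T_{\mathbf N}$ have coefficients in $\{0,1\}$, and the three parameters agree on them by Theorem~\ref{thm:exact}. Since $k-3\geq1$, Corollary~\ref{cor:derived} shows that their values accumulate.
\end{proof}

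For $k=q=4$ we have $h(\mu)=2-\mu+O(\mu^2)$, and the solution of~\eqref{eq:v} has $\mu=(2+o(1))/\log N$. This gives~\eqref{eq:example}.

\section{The order type of the set of values}\label{sec:structure}
In this section we will prove Theorem~\ref{thm:type}. We first relate flattening ranks to matrices on pairs of legs. We then show that every accumulation point is obtained by grouping legs.

\subsection{Large flattenings give large matrices}
For distinct legs $a$ and $b$, let $\rho_{ab}(T)$ be the largest rank of a matrix obtained from $T$ by applying one linear functional over $\FF(z)$ to each of the other legs. Then
\begin{equation}\label{eq:pair}
\unit{\rho_{ab}(T)}_{ab}\degen T.
\end{equation}
The next lemma extends an inequality that is proved for three legs in~\cite{BCLSZ}.

\begin{lemma}\label{lem:pair}
For every $\emptyset\neq A\subsetneq[k]$,
\[
\Rk_A(T)\leq\Bigl(\max_{a\in A,\ b\notin A}\rho_{ab}(T)\Bigr)^{|A|(k-|A|)}.
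\]
\end{lemma}
\begin{proof}
Flattening ranks do not change under field extension, so we work over $\FF(z)$. We first show, by induction on $k$, that
\begin{equation}\label{eq:single}
\Rk_{\{a\}}(T)\leq\prod_{b\neq a}\rho_{ab}(T).
\end{equation}
This is clear for $k=2$. Let $k\geq3$, and let $U\subseteq\bigotimes_{b\neq a}V_b$ be the image of the flattening at leg $a$. Fix $b\neq a$, and put $\rho=\rho_{ab}(T)$ and $\sigma=\prod_{c\neq a,b}\rho_{ac}(T)$. For every functional $f$ on $V_b$, the contraction $f(U)$ has dimension at most $\sigma$, by induction.

Let $g$ range over the tuples of functionals on the legs other than $a$ and $b$. The maximum dimension of $g(U)\subseteq V_b$ is $\rho$. Choose a tuple $g_0$ attaining it, and functionals $f_1,\ldots,f_\rho$ on $V_b$ that are jointly injective on $g_0(U)$. For $g$ in a nonempty Zariski open set, the map $x\mapsto(f_i(g(x)))_i$ on $U$ still has rank $\rho$. For these $g$, the $f_i$ are jointly injective on $g(U)$.

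Suppose that $x\in U$ is annihilated by all contractions $f_i$. Then $g(x)=0$ for $g$ in this open set. The field is infinite, so $g(x)=0$ for all $g$, and $x=0$. Hence $U$ embeds in $f_1(U)\oplus\cdots\oplus f_\rho(U)$. So $\dim U\leq\rho\sigma$, which proves~\eqref{eq:single}.

Now group the legs in $A$ into one leg and apply~\eqref{eq:single} to that leg. We find $b\notin A$ and a contraction of the legs outside $A\cup\{b\}$ whose rank between $A$ and $b$ is at least $\Rk_A(T)^{1/(k-|A|)}$. Apply~\eqref{eq:single} again, to leg $b$ of this contraction, with the legs in $A$ ungrouped. This gives $a\in A$ with $\rho_{ab}(T)^{|A|}\geq\Rk_A(T)^{1/(k-|A|)}$.
\end{proof}

\subsection{Grouping legs}
The following proposition holds over every field and for arbitrary coefficients.

\begin{proposition}\label{prop:group}
Let $T_1,T_2,\ldots$ be $k$-tensors with $1<\AQ(T_j)\leq B$, and suppose that some flattening rank is unbounded on this sequence. After passing to a subsequence, there are an integer $r$ with $2\leq r<k$ and $r$-tensors $S_j$ of bounded format, whose coefficients are among those of $T_j$, such that
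\[
\AQ(T_j)\leq\AQ(S_j)\qquad\text{and}\qquad\AQ(S_j)-\AQ(T_j)\to0.
\]
\end{proposition}
\begin{proof}
Pass to a subsequence on which some flattening rank tends to infinity, and on which each $\rho_{ab}(T_j)$ either is bounded or tends to infinity. Form the graph on $[k]$ whose edges are the pairs of the second kind. By Lemma~\ref{lem:pair} it has an edge, so its components $A_1,\ldots,A_r$ satisfy $r<k$.

By Theorem~\ref{thm:duality}, choose a spectral point $\phi_j$ with $\phi_j(T_j)=\AQ(T_j)$. For each edge $ab$, \eqref{eq:pair} gives $\rho_{ab}(T_j)^{p_{ab}}\leq B$, so the exponent $p_{ab}$ of $\phi_j$ tends to zero. Applying Lemma~\ref{lem:basic}(iii) along spanning trees gives
\[
\delta_j\coloneqq p_{A_1}+\cdots+p_{A_r}\longrightarrow0.
\]
As $p_{[k]}=1$, this forces $r\geq2$.

No edge leaves a component. By Lemma~\ref{lem:pair}, there is thus a constant $D$ with $\Rk_{A_i}(T_j)\leq D$ for all $i$ and $j$. Group the legs of $T_j$ according to the components. On each grouped leg in turn, keep only the coordinates of at most $D$ slices that span all slices in that direction. This gives an $r$-tensor $S_j$ that is equivalent to the grouped tensor and has legs of dimension at most $D$. Grouping preserves restrictions and diagonal tensors, so
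\[
1<\AQ(T_j)\leq\AQ(S_j)\leq D.
\]

The retained coordinates involve at most $D$ basis vectors of each original leg. Let $T_j^0\leq T_j$ be the subtensor on these basis vectors. Choose one leg in each component, let $R$ be the set of chosen legs, and let $S_j^R$ be $S_j$ placed on the legs in $R$.

A leg $a$ of dimension at most $D$ can be moved to a leg $b$ by multiplying with $\unit D_{ab}$ and contracting the two factors on leg $a$. We move every leg of $T_j^0$ to the chosen leg of its component, and then restrict to $S_j^R$. Each move uses a factor of value at most $D^{\delta_j}$, so
\[
\phi_j(S_j^R)\leq D^{k\delta_j}\,\phi_j(T_j).
\]

If $\unit n\leq S_j^{\otimes t}$, then $\unit n_R\leq(S_j^R)^{\otimes t}$. Hence $\phi_j(S_j^R)\geq\AQ(S_j)^{p_R}$. The set $R$ meets every component, so Lemma~\ref{lem:basic}(iii) gives $p_R\geq1-\delta_j$. Altogether,
\[
\AQ(T_j)=\phi_j(T_j)\geq\AQ(S_j)^{1-\delta_j}D^{-k\delta_j}\geq\AQ(S_j)\,D^{-(k+1)\delta_j}.\qedhere
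\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:type}}
We first note that $\Val_r\subseteq\Val_{r+1}$ for $r\geq2$. Let $S$ be an $r$-tensor with legs of dimension at most $D$. Add a one-dimensional leg $r+1$, and put $T=S\otimes\unit D_{\{r,r+1\}}$. Grouping the last two legs of $T$ gives a tensor equivalent to $S$, so $\AQ(T)\leq\AQ(S)$. Conversely, if $\unit n\leq S^{\otimes t}$, then $n\leq D^t$, and $T^{\otimes t}\geq\unit n_{[r]}\otimes\unit n_{\{r,r+1\}}\geq\unit n$. So $\AQ(T)=\AQ(S)$, and $T$ has coefficients in $C$ if $S$ has.

Now let $T_j$ be $k$-tensors with coefficients in $C$, whose asymptotic subranks are pairwise distinct and converge to $v$. The only values that are at most $1$ are $0$ and $1$, so we may assume $\AQ(T_j)>1$.

Suppose that all flattening ranks were bounded. Then each $T_j$ would be equivalent to a subtensor of bounded format, and only finitely many such tensors have coefficients in $C$. This is impossible, so Proposition~\ref{prop:group} applies. The tensors $S_j$ also range over a finite set, so along a subsequence they equal one tensor $S$. Along this subsequence,
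\[
\AQ(T_j)\leq\AQ(S)=v\in\Val_{k-1}.
\]
It follows that $\Val_k'\subseteq\Val_{k-1}\subseteq\Val_k$, so $\Val_k$ is closed. It also follows that $\Val_k$ contains no infinite strictly decreasing sequence, so it is well-ordered.

The set $\Val_3$ has no accumulation points, by the theorem of~\cite{BCLSZ} for finite coefficient sets, and it contains all nonnegative integers. So its order type is $\omega$.

Let $k\geq4$, and let $\gamma$ be the order type of $\Val_k$. Since $\Val_k$ is closed in $\RR$, the order isomorphism with $\gamma$ is a homeomorphism. For $r\geq1$ it identifies $\Val_k^{(r)}$ with the nonzero multiples of $\omega^r$ below $\gamma$. Iterating $\Val_k'\subseteq\Val_{k-1}$ gives $\Val_k^{(k-2)}\subseteq\Val_3'=\emptyset$, so $\gamma\leq\omega^{k-2}$. By Corollary~\ref{cor:derived}, $\Val_k^{(k-3)}$ contains the infinitely many numbers $(2\sqrt q)^{k-3}$ with $q\geq4$, so $\gamma\geq\omega^{k-3}\cdot\omega=\omega^{k-2}$.\qed

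\section{Concise tensors of order three}\label{sec:concise}
In this section we will prove Theorem~\ref{thm:concise}. For three legs, separation has the following sharp form. Regard $T$ as a bilinear map $\beta\colon X\times Y\to Z$.

\begin{lemma}[{\cite[Lemmas~2.5 and~4.6]{ABZ}}]\label{lem:super}
Let $Y_0\subseteq Y$ and $Z_0\subseteq Z$ be subspaces with $\beta(X\times Y_0)\subseteq Z_0$. Let $T'$ and $T''$ be the tensors of the induced maps $X\times Y_0\to Z_0$ and $X\times(Y/Y_0)\to Z/Z_0$. If $\phi$ is a spectral point with $p=p_{23}>0$, then
\[
\phi(T)^{1/p}\geq\phi(T')^{1/p}+\phi(T'')^{1/p}.
\]
\end{lemma}

\begin{lemma}\label{lem:star}
Suppose that $p=p_{23}$ is the largest of $p_{12},p_{13},p_{23}$. Then every nonzero three-tensor satisfies $\phi(T)\geq\Rk_{\{3\}}(T)^{p_{13}}$ and $\phi(T)\geq\Rk_{\{2\}}(T)^{p_{12}}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(iv), $p\geq2/3$. By symmetry it suffices to prove the first inequality, and we may assume that the image of $\beta$ spans $Z$. Put $n=\dim Z$, and use induction on $\dim Y$.

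If $\dim Y=1$, then $T$ is equivalent to $\unit n_{13}$. Otherwise let $Y_0$ be a line, and let $Z_0$ be the span of $\beta(X\times Y_0)$, of dimension $n_0$. The images of both induced maps span their targets. If $n_0\in\{0,n\}$, we apply the induction hypothesis to one of them. In the remaining case, Lemma~\ref{lem:super} and $p_{13}\leq p$ give
\[
\phi(T)^{1/p}\geq n_0^{p_{13}/p}+(n-n_0)^{p_{13}/p}\geq n^{p_{13}/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concise}]
The asymptotic subrank of a three-tensor is invariant under field extension~\cite[Theorem~3.10]{Str88}, so we may assume that $\FF$ is infinite. We have $\AQ(T)\geq n^{1/3}>1$ by~\cite{BCLSZ}. By Theorem~\ref{thm:duality} it therefore suffices to bound $\phi(T)$ for every spectral point $\phi$.

Number the legs so that $p=p_{23}$ is the largest of the three exponents. Then $2/3\leq p\leq1$ and $p_{12}+p_{13}\geq2-p\geq1$. Lemma~\ref{lem:star} gives $\phi(T)\geq\sqrt n$.

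Now let $n\geq100$. Among the maps $\beta(x,\cdot)\colon Y\to Z$, let $A$ have the largest rank $r$. If $r\geq3n^{3/4}$, then $\phi(T)\geq r^p\geq r^{2/3}>2\sqrt n$. So assume $r<3n^{3/4}$, and put $t=n-r>4$.

For every other map $A'=\beta(x',\cdot)$, all minors of size $r+1$ of $A+\lambda A'$ vanish identically in $\lambda$. Their linear terms show that $A'(\ker A)\subseteq\operatorname{im}A$; this is the argument of Flanders~\cite{Fla}. So Lemma~\ref{lem:super} applies with $Y_0=\ker A$ and $Z_0=\operatorname{im}A$.

Conciseness of $T$ gives $\Rk_{\{2\}}(T')=\dim Y-r\geq t$ and $\Rk_{\{3\}}(T'')=\dim Z-r\geq t$. By Lemmas~\ref{lem:super} and~\ref{lem:star} and the AM--GM inequality,
\[
\phi(T)\geq\bigl(t^{p_{12}/p}+t^{p_{13}/p}\bigr)^p\geq2^p\,t^{1-p/2}=2\sqrt t\,\Bigl(\frac t4\Bigr)^{(1-p)/2}\geq2\sqrt t.
\]
This proves the lower bounds.

For the last claim, take $q=n-1$ and drop the fourth factor from every term of $T_{q,1}$. The result is the null algebra, a concise $n\times n\times n$ tensor. As in the proof of Theorem~\ref{thm:exact}, every term of a power satisfies $\min\{u(\alpha),u(\beta)\}\leq u((\alpha+\beta)/2)\leq u(1/2)$, where $\alpha$ and $\beta$ are the fractions of positions using the first two sums. This holds for all $q\geq1$. Counting slices on the first two legs gives $\AQ\leq2^{u(1/2)}=2\sqrt{n-1}$.
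\end{proof}

\paragraph{Related work.} Li~\cite{Li} calls the separation principle the untwisting lemma and derives further consequences from it. Do\u{g}an, Lysikov, Sakabe and Walter~\cite{DLSW} state it for the tensor value. Zhou~\cite{Zhou} extends the polynomial multiplication method to arbitrary order to bound the asymptotic rank of graph tensors, and we claim no priority for Section~\ref{sec:sep}. The computation with the exponents $p_K$ in Section~\ref{sec:exact} is a special case of the minimum cut theorem of Vrana and Christandl~\cite{VC}, which we derived here from submodularity. Alman, Li and Pratt~\cite{ALP} use filtrations by submodules, like those in Section~\ref{sec:concise}, to study the edge of the asymptotic spectrum.

\begin{thebibliography}{99}
\small
\bibitem{ALP} J.~Alman, B.~Li and K.~Pratt. The edge of the asymptotic spectrum of tensors. arXiv:2604.01386, 2026.
\bibitem{ABZ} A.~Amanov, M.~van den Berg and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.
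\bibitem{Beh} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem{BDR1} A.~Blatter, J.~Draisma and F.~Rupniewski. A tensor restriction theorem over finite fields. Preprint, 2022.
\bibitem{BDR2} A.~Blatter, J.~Draisma and F.~Rupniewski. Countably many asymptotic tensor ranks. Preprint, 2022.
\bibitem{BCLSZ} J.~Bri\"et, M.~Christandl, I.~Leigh, A.~Shpilka and J.~Zuiddam. Discreteness of asymptotic tensor ranks. \emph{ITCS}, 2024. arXiv:2306.01718.
\bibitem{CGZ} M.~Christandl, F.~Gesmundo and J.~Zuiddam. A gap in the subrank of homogeneous tensors. \emph{SIAM J. Appl. Algebra Geom.} 7, 2023.
\bibitem{CVZ19} M.~Christandl, P.~Vrana and J.~Zuiddam. Asymptotic tensor rank of graph tensors: beyond matrix multiplication. \emph{Comput. Complexity} 28, 2019.
\bibitem{CVZ23} M.~Christandl, P.~Vrana and J.~Zuiddam. Universal points in the asymptotic spectrum of tensors. \emph{J. Amer. Math. Soc.} 36, 2023.
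\bibitem{CW} D.~Coppersmith and S.~Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9, 1990.
\bibitem{CD} S.~Costa and M.~Dalai. A gap in the slice rank of $k$-tensors. \emph{J. Combin. Theory Ser. A} 177, 2021.
\bibitem{DLSW} M.~L.~Do\u{g}an, V.~Lysikov, K.~Sakabe and M.~Walter. Tensor value and the 9/4 bound for matrix multiplication. arXiv:2611.09716, 2026.
\bibitem{DWZ} R.~Duan, H.~Wu and R.~Zhou. Faster matrix multiplication via asymmetric hashing. \emph{FOCS}, 2023.
\bibitem{Fla} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.} 37, 1962.
\bibitem{Li} B.~Li. Semidirect sums of tensors and the matrix multiplication exponent. arXiv:2611.04175, 2026.
\bibitem{Nas} E.~Naslund. The partition rank of a tensor and $k$-right corners in $\FF_q^n$. \emph{J. Combin. Theory Ser. A} 174, 2020.
\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.
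\bibitem{Str87} V.~Strassen. Relative bilinear complexity and matrix multiplication. \emph{J. Reine Angew. Math.} 375/376, 1987.
\bibitem{Str88} V.~Strassen. The asymptotic spectrum of tensors. \emph{J. Reine Angew. Math.} 384, 1988.
\bibitem{Str91} V.~Strassen. Degeneration and complexity of bilinear maps: some asymptotic spectra. \emph{J. Reine Angew. Math.} 413, 1991.
\bibitem{Tao} T.~Tao. A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound. Blog post, 2016.
\bibitem{VC} P.~Vrana and M.~Christandl. Entanglement distillation from Greenberger--Horne--Zeilinger shares. \emph{Comm. Math. Phys.} 352, 2017.
\bibitem{WZ} A.~Wigderson and J.~Zuiddam. Asymptotic spectra: theory, applications and extensions. Manuscript, 2022.
\bibitem{Zhou} H.~Zhou. Asymptotic rank of weighted graph tensors via completely positive bounds. arXiv:2610.34273, 2026.
\end{thebibliography}

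\end{document}
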